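# A four-factor kernel proof of the RLL relation for the elliptic R-operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Shibukawa's theorem that the factorized L-operators of the Shibukawa–Ueno elliptic R-operator satisfy $RLL=LLR$. In every rank, each coefficient of a product of two L-operators is a symmetric function times one fixed product $K$ of four theta functions. The theorem reduces to moving $R$ from one pair of variables of $K$ to the other. The error in doing so is a $2\times2$ determinant with proportional rows.

## 1. The theorem

Fix $\tau$ with $\operatorname{Im}\tau>0$. Put $\Gamma=\mathbb Z+\mathbb Z\tau$, $e(z)=\exp(2\pi\sqrt{-1}\,z)$ and $[z]=\vartheta_1(z,\tau)$. The function $[z]$ is odd and entire, has simple zeros exactly on $\Gamma$, and satisfies
$$[z+1]=-[z],\qquad [z+\tau]=-e(-z-\tau/2)\,[z].$$
Let $V_k(c)$ be the space of entire $1$-periodic functions with $f(z+\tau)=(-1)^ke(c-kz)f(z)$. Then
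$$e(kz/2)\,[z-c_1]\cdots[z-c_k]\in V_k(c_1+\dots+c_k).\tag{1}$$
The only other fact we use is Liouville's:

> **(E)** An elliptic function with at most one pole modulo $\Gamma$, counted with multiplicity, is constant.

**The R-operator.** Fix $\mu\in\mathbb R\setminus\mathbb Z$. Omitting the constant factor $\vartheta_1'(0)$, the operator $\check R(\xi)$ of [SU, S] is
$$(R(\xi)f)(x,y)=a(y-x)f(x,y)+b(y-x)f(y,x),\tag{2}$$
where
$$a(t)=\frac{[t-\xi]}{[t]},\qquad b(t)=-\frac{[\xi]\,[t-\mu]}{[\mu]\,[t]}.$$
It commutes with multiplication by symmetric functions of $x,y$. Let $D=\{z:|\operatorname{Im}z|<\frac12\operatorname{Im}\tau\}$. Since $[y-x]\,R(\xi)f$ vanishes on $y=x$, the operator preserves the holomorphic functions on $D^2$ that are $1$-periodic in each variable.

**The L-operator.** Let $\Lambda$ be the set of sequences $\lambda=(\lambda_i)_{i\in\mathbb Z}$ in $D$ with $\lambda_i-\lambda_j\notin\mathbb Z+\mathbb Z\mu$ for $i\ne j$. It is stable under $\lambda\mapsto\lambda+\mu\varepsilon_i$, where $\varepsilon_i$ is the $i$th unit sequence. Because $\mu$ is real and $|\operatorname{Im}(\lambda_i-\lambda_j)|<\operatorname{Im}\tau$, we have
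$$\lambda_i-\lambda_j\notin\Gamma+\mathbb Z\mu\qquad(i\neq j).\tag{3}$$

Fix a set $I$ of $k\ge1$ consecutive integers and put $|\lambda|=\sum_{i\in I}\lambda_i$. For $u\notin\Gamma$, the *outgoing intertwining vectors* $\phi_i(u,\lambda;z)$, $i\in I$, are the basis of $V_k(u+|\lambda|)$ dual to evaluation at the points $\lambda_j$, $j\in I$. This is [S, Definition 3.1] without coordinates. Lemma 1 below proves that this basis exists.

For $g(z,\lambda)$ holomorphic and $1$-periodic in $z\in D$, and arbitrary in $\lambda\in\Lambda$, set
$$(L(u)g)(\lambda,z)=\sum_{i\in I}\phi_i(u,\lambda;z)\,g(\lambda_i,\lambda+\mu\varepsilon_i).\tag{4}$$

**Theorem** ([S, Theorem 3.4]). *For all $u,v\notin\Gamma$,*
$$(1\otimes R(u-v))\,(L(u)\otimes1)(1\otimes L(v))=(L(v)\otimes1)(1\otimes L(u))\,(R(u-v)\otimes1)$$
*on all functions $g(x,y,\lambda)$ on $D^2\times\Lambda$ that are holomorphic and $1$-periodic in $x$ and $y$.*

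## 2. Earlier proofs and what is new

Intertwining vectors are due to Baxter [B] and Jimbo–Miwa–Okado [JMO]. Hasegawa [H1] and Quano–Fujii [QF] used them to construct factorized L-operators for Belavin's R-matrix. Shibukawa [S] extended the construction to the operator (2). His proof has five steps:

1. Invert a $k\times k$ theta matrix, using the Weyl–Kac denominator formula.
2. Introduce face weights and obtain the vertex–IRF relation for incoming vectors.
3. Invoke the theorem of Felder and Pasquier [FP] on how $R$ maps tensor products of the spaces $V_k(c)$.
4. Dualize, to obtain a second vertex–IRF relation for outgoing vectors.
5. Compose the two relations.

The simplest earlier proofs I know all pass through the face model in this way. A concise account for Belavin's matrix is [H2, §2]. Etingof and Schiffmann [ES, §2.2] obtain the invertibility and the vertex–IRF identities by comparing poles and quasi-periods.

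What is new here is the proof. It reduces the theorem to one scalar identity, Lemma 2, which involves neither $k$ nor $\Lambda$, and proves that identity by writing it as a $2\times2$ determinant. It needs no denominator formula, face model, invariance theorem, dualization on tensor products or Yang–Baxter equation. Once the L-operator is written explicitly, the spaces $V_k(c)$ play no further role. As a result, the Felder–Pasquier theorem becomes a corollary, and the trigonometric and rational cases need no limiting argument (§4).

Two ideas are borrowed. Lemma 1 is classical elliptic Lagrange interpolation. The idea of moving an operator across a kernel is used by Mimachi and Noumi [MN, Lemma 2.4] for Demazure–Lusztig operators, and related recursions hold for elliptic weight functions [RW]. I claim no novelty for Lemma 2 as a theta-function identity, since it is a rearrangement of Weierstrass's three-term relation.

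## 3. The proof

**Lemma 1.** *The dual basis exists and is given by*
$$\phi_i(u,\lambda;z)=e\!\left(\tfrac k2(z-\lambda_i)\right)\frac{[z-\lambda_i-u]}{[-u]}\prod_{m\in I\setminus\{i\}}\frac{[z-\lambda_m]}{[\lambda_i-\lambda_m]}.\tag{5}$$

*Proof.* By (1) and (3), the functions (5) are well defined, lie in $V_k(u+|\lambda|)$, and satisfy $\phi_i(\lambda_j)=\delta_{ij}$. Suppose $f\in V_k(u+|\lambda|)$ vanishes at all $\lambda_j$, $j\in I$. Then $f/\phi_i$ is elliptic, with at most a simple pole at $\lambda_i+u$, and it vanishes at $\lambda_i$. By (E), $f=0$. So evaluation at the $\lambda_j$ is a bijection onto $\mathbb C^I$. ∎

Define the kernel
$$K_{uv}(x,y;p,q)=[x-p-u]\,[y-q-v]\,[x-q]\,[y-p-\mu].$$
Write $R=R(u-v)$, with subscripts showing the variables on which it acts.

**Lemma 2.** *If $y-x\notin\Gamma$ and $q-p\notin\Gamma$, then*
$$R_{xy}K_{uv}=R_{pq}K_{vu}.$$

*Proof.* Fix $x,y,p,q$ and define two entire functions of $(u,v)$:
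$$\begin{aligned}
A(u,v)&=\frac{[y-x-u+v]}{[y-x]}[x-p-u][y-q-v]-\frac{[q-p-u+v]}{[q-p]}[x-p-v][y-q-u],\\
B(u,v)&=[u-v]\,[y-p-u]\,[x-q-v].
\end{aligned}$$
In $R_{xy}K_{uv}-R_{pq}K_{vu}$, collect the two $a$-terms and the two $b$-terms. Taking out common factors gives
$$\begin{aligned}
a(y-x)K_{uv}(x,y;p,q)-a(q-p)K_{vu}(x,y;p,q)&=\phantom{-}A(u,v)\,B(\mu,0)/[\mu],\\
b(y-x)K_{uv}(y,x;p,q)-b(q-p)K_{vu}(x,y;q,p)&=-B(u,v)\,A(\mu,0)/[\mu].
\end{aligned}$$
Hence
$$R_{xy}K_{uv}-R_{pq}K_{vu}=\frac1{[\mu]}\begin{vmatrix}A(u,v)&A(\mu,0)\\B(u,v)&B(\mu,0)\end{vmatrix},$$
and it suffices to show that $A$ is a constant multiple of $B$.

Fix a generic $v$. As functions of $u$, both terms of $A$, and also $B$, are multiples of products $[u-c][u-c']$ with $c+c'=y-p+v$. So $A/B$ is elliptic in $u$. Since $A(v,v)=0$, it has at most a simple pole, at $u=y-p$. By (E) it is independent of $u$.

The same argument applies in $v$, with $c+c'=x-q+u$ and the possible pole at $v=x-q$. Thus $A/B$ is constant. ∎

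**Proof of the Theorem.** Fix $g$ and $\lambda$. By (4), the value of $(L(u)\otimes1)(1\otimes L(v))g$ at $(\lambda,x,y)$ is
$$\sum_{i,j\in I}\phi_i(u,\lambda;x)\,\phi_j(v,\lambda+\mu\varepsilon_i;y)\;g(\lambda_i,\ \lambda_j+\mu\delta_{ij},\ \lambda+\mu\varepsilon_i+\mu\varepsilon_j).\tag{6}$$
We treat each unordered pair $\{i,j\}$ separately, allowing $i=j$. Put
$$p=\lambda_i,\qquad q=\lambda_j+\mu\delta_{ij},\qquad G=g(\,\cdot\,,\,\cdot\,,\lambda+\mu\varepsilon_i+\mu\varepsilon_j).$$
By (5), the contribution of $\{i,j\}$ to (6) is
$$S\cdot\langle K_{uv}(x,y;\,\cdot\,,\,\cdot\,),\,G\rangle,$$
where
$$S=\frac{e\!\left(\frac k2(x+y-p-q)\right)}{[u][v]\,\big([x-q][y-q]\big)^{\delta_{ij}}}\prod_{m\in I\setminus\{i,j\}}\frac{[x-\lambda_m][y-\lambda_m]}{[p-\lambda_m][q-\lambda_m]}$$
and
$$\langle F,G\rangle=\begin{cases}(FG)(p,q),&i=j,\\[4pt]
\dfrac{(FG)(p,q)}{[p-q][q-p-\mu]}+\dfrac{(FG)(q,p)}{[q-p][p-q-\mu]},&i\ne j.\end{cases}$$

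The factor $S$ is symmetric in $x,y$ and also in $u,v$. Moreover $\langle RF,G\rangle=\langle F,RG\rangle$. For $i=j$ this holds because $b(q-p)=b(\mu)=0$. For $i\ne j$ it holds because
$$\frac{b(q-p)}{[p-q][q-p-\mu]}=\frac{[u-v]}{[\mu]\,[p-q]^2}$$
is symmetric in $p,q$.

In both cases $q-p\notin\Gamma$, so Lemma 2 gives, for generic $x,y$,
$$R_{xy}\big(S\,\langle K_{uv},G\rangle\big)=S\,\langle R_{xy}K_{uv},G\rangle=S\,\langle R_{pq}K_{vu},G\rangle=S\,\langle K_{vu},RG\rangle .$$
Summed over $\{i,j\}$, the first expression is the left side of the Theorem and the last is the right side. Both sides are holomorphic on $D^2$, so they agree everywhere. ∎

## 4. Complements

The proof is complete. This section records its variants and recovers the other results announced in the introduction of [S].

### 4.1. Other multipliers

The exponential in (5) enters the proof only through $S$. Replacing its coefficient $k/2$ by $(k+1)/2$ gives the L-operator on antiperiodic functions of [S, Remark 3.1]. Replacing it by $0$ gives the L-operator of [S, §4], which is translated and transposed there to give the one for Belavin's matrix. The proof is unchanged in both cases.

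### 4.2. Trigonometric and rational cases

Write $[\alpha\pm\beta]=[\alpha+\beta][\alpha-\beta]$. Let $[z]$ be any nonzero odd entire function satisfying the three-term relation
$$[\alpha\pm\beta][\gamma\pm\delta]+[\alpha\pm\gamma][\delta\pm\beta]+[\alpha\pm\delta][\beta\pm\gamma]=0,$$
for example $\sin\pi z$ or $z$. Substitute
$$(\alpha,\beta,\gamma,\delta)=(h-p-u,\ h-x,\ q+v-h,\ y-h),\qquad 2h=y+p+v.$$
The relation becomes
$$A=\frac{[y-x-q+p]}{[y-x][q-p]}\,B.$$
So Lemma 2 holds. With (5) as the definition of $\phi_i$, the RLL relation follows as before wherever the denominators are nonzero.

### 4.3. The Felder–Pasquier theorem

Let $F\in V_k(u+|\lambda|)\otimes V_k(v+|\lambda|+\mu)$, and take $g(x,y,\nu)=F(x,y)$ for all $\nu$. By Lemma 1, applied in $y$ and then in $x$, the sum (6) equals $F$. The Theorem therefore gives
$$R(u-v)F\in V_k(v+|\lambda|)\otimes V_k(u+|\lambda|+\mu).$$
A real translation of $\lambda$ shows that $u+|\lambda|$ and $v+|\lambda|$ can be arbitrary.

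### 4.4. The vertex–IRF correspondence

For $i,j\in\mathbb Z$ put $\mathrm{ev}_{ij}f=f(\lambda_i,\lambda_j+\mu\delta_{ij})$. This is the product of two incoming vectors of [S]. As observed there, (2) and $b(\mu)=0$ give at once
$$\mathrm{ev}_{ii}R=a(\mu)\,\mathrm{ev}_{ii},\qquad
\mathrm{ev}_{ij}R=a(\lambda_j-\lambda_i)\,\mathrm{ev}_{ij}+b(\lambda_j-\lambda_i)\,\mathrm{ev}_{ji}\quad(i\ne j).\tag{7}$$
The three coefficients are the nonzero face weights of [S], up to the factor $\vartheta_1'(0)$. Thus (7) is [S, Theorem 2.1].

### 4.5. The Yang–Baxter and star–triangle relations

Put $q=p+\mu$ in Lemma 2 and cancel the symmetric factor $[x-q][y-q]$. This gives
$$R(u-v)\big([x-p-u][y-p-\mu-v]\big)=\frac{[\mu-u+v]}{[\mu]}\,[x-p-v][y-p-\mu-u].\tag{8}$$
Let $R_m$ and the transposition $s_m$ act on the variables $x_m,x_{m+1}$. Write $u_{mn}=u_m-u_n$ and
$$Z=R_2(u_{12})R_1(u_{13})R_2(u_{23})-R_1(u_{23})R_2(u_{13})R_1(u_{12}).$$
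Put $c_m=u_m+(m-1)\mu$ and $E_p=\prod_{m=1}^3[x_m-c_m-p]$. By (8), both triple products act on $E_p$ by reversing $(u_1,u_2,u_3)$ and multiplying by the same scalar. So $ZE_p=0$ for all $p$.

Now expand $Z$ using (2). Each of $s_1s_2$, $s_2s_1$ and $s_1s_2s_1$ occurs once in each triple product. Its two coefficients agree, because $b(t)$ is $[\xi]$ times a function independent of $\xi$. Hence
$$Z=Z_0+Z_1s_1+Z_2s_2,$$
with meromorphic coefficients independent of $p$. Take the $x_m$ and $u_m$ generic. Setting $p=x_3-c_3$ in $ZE_p=0$ gives $Z_2=0$. Setting $p=x_1-c_1$ gives $Z_1=0$, and then $Z_0=0$. This proves the Yang–Baxter equation $Z=0$ of [SU].

Finally, as in [S], evaluate $Zf=0$ at the points $(\lambda_i,\ \lambda_j+\mu\delta_{ij},\ \lambda_l+\mu\delta_{il}+\mu\delta_{jl})$ and apply (7) three times to each triple product. Different triples $(i,j,l)$ give points that are distinct modulo $\mathbb Z^3$, so these evaluations are linearly independent on trigonometric polynomials $f$. Comparing their coefficients gives the star–triangle relation [S, Corollary 2.2].
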